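\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\fgmod}{mod}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\def\sHom{\underline{\Hom}}
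\def\sEnd{\underline{\End}}
\def\sCM{\underline{\CM}}
\def\Dsg{\mathrm{D}_{\mathrm{sg}}}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\g{\mathfrak g}
\def\X{\mathcal X}
\def\PP{\mathbb P}
\def\OO{\mathcal O}

\begin{document}

\title[Resolving subcategories of countable type]{Resolving subcategories of countable type over Gorenstein rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Resolving subcategory, Countable Cohen-Macaulay type, Totally reflexive, Complete intersection, Golod homomorphism}
\subjclass[2020]{13C14, 13C60, 16G60}

\begin{abstract}
Takahashi showed that, over a complete local ring, a resolving subcategory with only countably many indecomposable modules has a nonfree locus of dimension at most one.
We ask which such subcategories exist.
Over an uncountable algebraically closed field of characteristic zero, we list them for every complete Gorenstein local ring that is a Golod image of a complete intersection; this covers all complete intersections and all Gorenstein rings of codimension at most four.
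Apart from the classical examples there is one family, which lives in codimension two and is governed by the discriminant of a pencil of quadrics.
For an arbitrary Gorenstein ring we prove that any further example must contain a module whose Betti numbers grow at the maximal exponential rate while its self-extensions grow at most linearly.
\end{abstract}
\maketitle

\section{Introduction}

In this paper $k$ is an uncountable algebraically closed field of characteristic zero, and $(R,\m,k)$ is a complete Gorenstein local $k$-algebra of dimension $d$.
Modules are finitely generated, and $M^*$ stands for $\Hom_R(M,R)$.

A full subcategory of $\fgmod R$ is {\it resolving} if it contains $R$ and is closed under direct summands, extensions and syzygies.
It has {\it countable type} if its indecomposable objects, or equivalently all its objects, fall into at most countably many isomorphism classes.
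The smallest resolving subcategory is the category $\add R$ of free modules.
Other examples are the category $\CM(R)$ of maximal Cohen-Macaulay modules, which are the totally reflexive modules as $R$ is Gorenstein, and its subcategory $\CM_0(R)$ of modules locally free on the punctured spectrum.

Settling a conjecture of Schreyer, Huneke and Leuschke \cite{HL} bounded the dimension of the singular locus of a ring of countable Cohen-Macaulay type.
Takahashi carried their theorem over to totally reflexive modules in \cite{T1}, and then to all resolving subcategories in \cite{T2}:

\begin{thm}[Huneke-Leuschke, Takahashi]\label{hlt}
Over a local ring which is complete or has uncountable residue field, the nonfree locus of a resolving subcategory of countable type has dimension at most one.
\end{thm}

This is only a necessary condition, and it says nothing about an isolated singularity.
A necessary and sufficient one is known for the whole category $\CM(R)$ of a hypersurface \cite{BGS}, \cite{K}:

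\begin{thm}[Buchweitz-Greuel-Schreyer, Kn\"orrer]\label{bgs}
Let $R=k[[x_1,\dots,x_e]]/(h)$ be a singular hypersurface.
Then $\CM(R)$ has countable type if and only if $h$ is a simple $(ADE)$ singularity or, in suitable coordinates, one of
$$
(A_\infty)\quad x_2^2+\cdots+x_e^2,\qquad\qquad (D_\infty)\quad x_1^2x_2+x_3^2+\cdots+x_e^2 .
$$
\end{thm}

Nothing new appears among resolving subcategories of finite type: they are contravariantly finite, so each is $\add R$, $\CM(R)$ or $\fgmod R$ by \cite{T4}.
(See \cite{CPST} for totally reflexive modules over non-Gorenstein rings.)
We are thus led to the following.

\begin{ques}\label{q}
Which resolving subcategories of $\fgmod R$ have countable type?
\end{ques}

To state our answer we need some notation.
Let $R=Q/(f,g)$ be a complete intersection of codimension two, where $(Q,\n)=k[[x_1,\dots,x_e]]$ and $f,g\in\n^2$.
Let $\Delta(s,t)$ be the discriminant of the quadratic part of $sf+tg$.
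We call a closed point of $\PP^1_k$ {\it admissible} if it is not a multiple root of $\Delta$; when $\Delta=0$, no point is admissible.
For a set $Z$ of closed points of $\PP^1_k$ we put
$$
\X_Z=\{\,M\in\CM(R)\mid \pd_{Q/(sf+tg)}M<\infty\text{ for all }(s:t)\notin Z\,\}.
$$
We write $\beta_n(M)$ for the Betti numbers of $M$, $P_M(t)=\sum_n\beta_n(M)t^n$ for its Poincar\'e series, and $\curv M=\limsup\beta_n(M)^{1/n}$ for its curvature.
Finally, $R$ is a {\it Golod image of a complete intersection} if there is a surjective Golod homomorphism onto $R$ from a local complete intersection.
Besides complete intersections, this holds for Gorenstein rings of codimension at most four and for those two links away from a complete intersection \cite{AKM}.
It also holds for compressed artinian Gorenstein rings, in particular generic ones, of socle degree different from three \cite{RS}.

\begin{thm*}
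\begin{enumerate}
\item[(1)]
The following resolving subcategories have countable type:
\begin{enumerate}
\item[(a)] $\add R$;
\item[(b)] $\fgmod R$, when $R$ is a discrete valuation ring;
\item[(c)] $\CM(R)$ and $\CM_0(R)$, when $R$ is a hypersurface of type $ADE$, $A_\infty$ or $D_\infty$;
\item[(d)] $\X_Z$, when $R$ is a complete intersection of codimension two and $Z$ is a nonempty countable set of admissible points.
\end{enumerate}
\item[(2)]
If $R$ is a Golod image of a complete intersection, then there are no others.
\item[(3)]
For arbitrary $R$, any other resolving subcategory of countable type contains a nonfree module $M\in\CM_0(R)$, and every such $M$ has the following properties:
\begin{enumerate}
\item[(i)] $\curv M=\curv M^*=\curv k>1$;
\item[(ii)] $\dim_k\Ext^n_R(M,M)=O(n)$;
\item[(iii)] $P_M(t)P_{M^*}(t)/P_k(t)$ is bounded for $0<t<1/\curv k$.
\end{enumerate}
\end{enumerate}
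\end{thm*}

In particular, over a ring as in (2) which is not a complete intersection of codimension at most two, every nonfree module generates uncountably many indecomposable modules, however small its nonfree locus may be.
We expect the list in (1) to be complete for all Gorenstein rings, but we have not been able to exclude the situation in (3).
So Question \ref{q} is not answered here in full generality, and we do not treat non-Gorenstein rings.

Section 2 deals with complete intersections, where we combine the classification theorems of Stevenson \cite{S} and of Dao and Takahashi \cite{DT} with the method of \cite{BGS}.
In Section 3 we turn to the other rings, for which we use no classification of subcategories, and prove the theorem.
Section 4 contains examples.

\section{On complete intersections}

We first dispose of modules of finite projective dimension.

\begin{lem}\label{fpd}
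Let $\X$ be a resolving subcategory of countable type which contains a nonfree module of finite projective dimension.
Then $R$ is a discrete valuation ring and $\X=\fgmod R$.
\end{lem}

\begin{proof}
We have $d>0$, and by \cite[Theorem 1.2]{DT} the category $\X$ contains all modules of projective dimension at most one which are locally free on the punctured spectrum.
For an $\m$-primary ideal $I=(a_1,\dots,a_r)$, the cokernel $L$ of $(a_i):R\to R^r$ is such a module, and $\Ext^1_R(L,R)\cong R/I$.
Hence $R$ has only countably many $\m$-primary ideals.
Since $k$ is uncountable, $\dim_k\m/\m^2=1$, and both assertions follow.
\end{proof}

Next we observe that the argument of \cite{BGS} needs only modules in $\CM_0$.

\begin{lem}\label{hyp}
Let $S=k[[x_1,\dots,x_e]]/(h)$ be a singular hypersurface.
If $\CM_0(S)$ has countable type, then $h$ is of type $ADE$, $A_\infty$ or $D_\infty$.
\end{lem}

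\begin{proof}
Let $\n=(x_1,\dots,x_e)$, and let $I=(a_1,\dots,a_r)$ be an $\n$-primary ideal with $h\in I^2$.
Write $h=\sum a_ib_i$ with $b_i\in I$.
The entries of the associated Koszul matrix factorization generate $I$, and the factorization is contractible wherever some $a_i$ is a unit.
It therefore defines a module in $\CM_0(S)$ from which $I$ can be recovered.
So there are only countably many such ideals $I$.

By the splitting lemma we may write $h=h_0(x_1,\dots,x_r)+x_{r+1}^2+\cdots+x_e^2$, where $h_0$ has order at least three.
If $r\le1$, then $h$ is of type $A_n$ or $A_\infty$.
Suppose that the cubic part of $h_0$ vanishes at $p\in\PP^{r-1}_k$.
Let $I_p$ be generated by $\n^2$, by $x_{r+1},\dots,x_e$ and by the linear forms vanishing at $p$; then $h\in I_p^2$.
This excludes the case $r\ge3$, and the case where $r=2$ and the cubic part is zero.

In the remaining case, the classification of plane curve singularities of order three (see \cite{BGS} or \cite[Chapter 8]{Y}) shows that either $h_0$ is of type $D_n$, $D_\infty$, $E_6$, $E_7$ or $E_8$, or $h_0\in(x_1,x_2^2)^3$ in suitable coordinates.
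The latter is impossible, since then $h\in(x_1-cx_2^2,x_2^3,x_3,\dots,x_e)^2$ for all $c\in k$.
\end{proof}

For the rest of this section let $R=Q/(f_1,\dots,f_c)$, where $(Q,\n)=k[[x_1,\dots,x_e]]$ and $f_1,\dots,f_c\in\n^2$ is a regular sequence with $c\ge1$.
Let $Y\subseteq\PP^{c-1}_Q$ be the zero scheme of $\sum z_if_i$.
Its closed fiber $\PP^{c-1}_k$ lies in $\Sing Y$ and contains all the closed points of $Y$.
Underlines denote stable categories, and $\Dsg$ denotes singularity categories.
We use the following known results.

\begin{itemize}
\item
Pulling a module $M$ back to $\PP^{c-1}_R\subseteq Y$ induces an equivalence $\sCM(R)\simeq\Dsg(Y)$, and the double shift on $\Dsg(Y)$ is the twist by $\OO(1)$; see \cite{O}, \cite[Section 2]{BW}.
We denote by $\Supp_YM$ the closed set of points at which the resulting sheaf has infinite projective dimension over $\OO_Y$.
\item
Taking supports gives a bijection from the thick subcategories of $\sCM(R)$ to the specialization-closed subsets of $\Sing Y$ \cite{S}.
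\item
A resolving subcategory is generated by its maximal Cohen-Macaulay modules together with its modules of finite projective dimension.
Those contained in $\CM(R)$ are the preimages of the thick subcategories of $\sCM(R)$.
See \cite[Theorem 1.5 and Section 7]{DT}.
\end{itemize}

Let $p$ be a closed point of $Y$.
After a linear change of the $f_i$ we may assume $p=(1:0:\cdots:0)$.
The completed local ring of $Y$ at $p$ is then
$$
S_p=Q[[z_2,\dots,z_c]]/(f_1+z_2f_2+\cdots+z_cf_c).
$$
Dividing by the regular sequence $z_2,\dots,z_c$, we see that
\begin{equation*}\tag{$*$}
p\in\Supp_YM\iff\pd_{Q/(f_1)}M=\infty .
\end{equation*}

\begin{lem}\label{point}
The objects of $\sCM(R)$ supported at $p$ fall into countably many isomorphism classes if and only if $S_p$ is of type $ADE$, $A_\infty$ or $D_\infty$.
This never happens when $c\ge3$.
When $c=2$, it happens exactly when $p$ is admissible.
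\end{lem}

\begin{proof}
By the second result above, the objects of $\Dsg(Y)$ supported at $p$ form the thick subcategory generated by the skyscraper sheaf $k(p)$.
The completion functor $\Dsg(Y)\to\Dsg(S_p)$ sends $k(p)$ to the residue field, which generates $\sCM_0(S_p)$ as a thick subcategory \cite{T3}.
It is bijective on $\Hom(k(p),k(p)[n])$ for $n\gg0$, where both sides are $\Ext^n_{S_p}(k,k)$.
As $k(p)[2]\cong k(p)$, it is bijective for all $n$.
Hence our category is equivalent to $\sCM_0(S_p)$ up to direct summands, and the first assertion follows from Theorem \ref{bgs} and Lemma \ref{hyp}.

The ring $S_p$ is singular along $V(\n S_p)$, which has dimension $c-1$.
This excludes $c\ge3$, and for $c=2$ it excludes the types $ADE$.
Let $c=2$ and $h=f_1+zf_2$, and let $q_i$ be the quadratic part of $f_i$.
If $q_1$ is nondegenerate, then $h$ has corank one and a nonisolated singularity, so it is of type $A_\infty$.
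If $q_1$ has corank at least two, then $h$ has corank at least three and is of neither type.

Suppose that $q_1=x_2^2+\cdots+x_e^2$.
Since $h\in\n^2Q[[z]]$, splitting off $q_1$ leaves a power series $x_1^2\varphi(x_1,z)$, where $\varphi$ is a nonunit in which $z$ has coefficient $q_2(1,0,\dots,0)$.
Thus $h$ is not of type $A_\infty$, and it is of type $D_\infty$ if and only if this coefficient is nonzero.
Finally, $\det(q_1+zq_2)$ has a simple zero at $z=0$ precisely when $q_1$ has corank one and $q_2$ is nonzero on its kernel.
\end{proof}

\begin{prop}\label{ci}
Over a complete intersection, the resolving subcategories of countable type are exactly those in part {\rm(1)} of the Theorem.
\end{prop}

\begin{proof}
The cases (a) and (b) are clear.
By Lemma \ref{fpd} and the results quoted above, it remains to take $c\ge1$ and a nonempty specialization-closed subset $Z$ of $\Sing Y$, and to decide when the category $\X$ of maximal Cohen-Macaulay modules supported in $Z$ has countable type.
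If it does, then $Z$ has only countably many closed points, and each of them satisfies the condition of Lemma \ref{point}.
In particular $c\le2$.

When $c=1$, the ring $R$ is of type $ADE$, $A_\infty$ or $D_\infty$.
Its singular locus has at most two points, so $\X$ is $\CM_0(R)$ or $\CM(R)$.
Both have countable type by Theorem \ref{bgs}.

Let $c=2$.
For an admissible point $p$, the singular locus of $S_p$ is irreducible of dimension one.
Hence the only other point of $\Sing Y$ specializing to $p$ is the generic point of $\PP^1_k$, whose closure is uncountable.
Therefore a specialization-closed subset of $\Sing Y$ whose closed points are admissible and countable in number consists of closed points only.
By $(*)$ this gives $\X=\X_Z$ with $Z$ as in (d).

Conversely, for $Z$ as in (d), the same remark shows that each module in $\X_Z$ is supported at finitely many points of $Z$.
Skyscraper sheaves at distinct points are orthogonal in $\Dsg(Y)$, so such a module is stably a direct sum of objects supported at single points.
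By Lemma \ref{point}, $\X_Z$ has countable type.
\end{proof}

\section{Main theorem}

From now on $R$ need not be a complete intersection.
Recall that $\sCM_0(R)$ is a triangulated category with shift $[1]=\Omega^{-1}$ and finite-dimensional morphism spaces.
We put $[A,B]=\dim_k\sHom_R(A,B)$.
Auslander-Reiten duality \cite[Chapter 3]{Y} gives $[A,B]=[B,A[d-1]]$.
We call $M\in\CM_0(R)$ {\it countable} if the thick subcategory $\thick M$ of $\sCM_0(R)$ has only countably many objects up to isomorphism.

\begin{lem}\label{thick}
Let $\X$ be a resolving subcategory of countable type, and let $M\in\X\cap\CM_0(R)$.
Then $M$ and $M^*$ are countable.
\end{lem}

\begin{proof}
The objects $N$ with $\Omega^nN\in\X$ for $n\gg0$ form a thick subcategory containing $M$.
It has countably many objects, as $\Omega$ is an autoequivalence.
For $M^*$, use that $(-)^*$ is a duality of $\sCM_0(R)$.
\end{proof}

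Our first aim is to bound the self-extensions of a countable module.
Let $A,B\in\CM_0(R)$, and view $H=\Ext^1_R(A,B)$ as an affine space.
For $f\in H$ we write
$$
0\to B\xrightarrow{i}C_f\xrightarrow{p}A\to0
$$
for the corresponding extension, and define a linear map
$$
\kappa_f:H\to\Ext^1_R(C_f,C_f),\qquad g\mapsto igp.
$$

\begin{lem}\label{ks}
Suppose that the modules $C_f$ fall into countably many isomorphism classes.
Then every irreducible locally closed subvariety $Z$ of $H$ has a smooth point $f$ such that $\kappa_f$ vanishes on the tangent space of $Z$ at $f$.
\end{lem}

\begin{proof}
Since $k$ is uncountable, there is a module $C$ with $C_f\cong C$ for a dense set of $f\in Z$.
We may assume that $Z=\Spec O$ is smooth and affine.
Let $\mathcal C$ be the tautological extension of $A\otimes_kO$ by $B\otimes_kO$; it is flat over $O$.
The $O$-modules $\Ext^q_R(C,\mathcal C)$ with $q>0$ are finitely generated, so after shrinking $Z$ we may assume that they are free for $1\le q\le\dim Z$.
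Choose $f\in Z$ with $C_f\cong C$.
The spectral sequence
$$
\Tor^O_r(\Ext^q_R(C,\mathcal C),k(f))\Longrightarrow\Ext^{q-r}_R(C,C_f)
$$
shows that an isomorphism $C\to C_f$ lifts to an $R$-linear map $C\to\mathcal C$.
A tangent vector $g$ at $f$ is a homomorphism $O\to k[\varepsilon]/(\varepsilon^2)$, and our lift splits the extension
$$
0\to C_f\to\mathcal C\otimes_Ok[\varepsilon]/(\varepsilon^2)\to C_f\to0 .
$$
The class of this extension is $\pm igp$.
\end{proof}

For $d\ne2$ a count of parameters in the manner of Tits is now enough.
Bounds of this kind for self-injective algebras were considered by Rickard \cite{R}.

\begin{lem}\label{tits}
Under the assumption of Lemma \ref{ks}, one has
$$
\dim H\le[A,A]+[B,B]+[B,A].
$$
\end{lem}

\begin{proof}
Choose $f$ with $\kappa_f=0$, and put $C=C_f$.
The map $\kappa_f$ is the composite $H\to\Ext^1(C,B)\to\Ext^1(C,C)$.
The kernels of these two maps are quotients of $\sHom(B,B)$ and $\sHom(C,A)$, and $[C,A]\le[A,A]+[B,A]$.
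\end{proof}

When $d=2$ this inequality is empty, because $\dim H=[B,A]$.
We use instead a skew-symmetric form, modeled on the Poisson structure which Feigin and Odesskii \cite{FO} and Polishchuk \cite{P} constructed on spaces of extensions of bundles on an elliptic curve.
Put $\g=\sEnd(A)\oplus\sEnd(B)$, and define $\rho_f:\g\to H$ by $\rho_f(\alpha,\beta)=\beta f-f\alpha$.

\begin{lem}\label{skew}
Let $d=2$, and keep the assumption of Lemma \ref{ks}.
Suppose that $\rho_f$ has constant rank on an open cone $H^\circ\subseteq H\setminus\{0\}$ whose complement in $H$ has codimension at least two.
Then $\dim H\le\dim\g$.
\end{lem}

\begin{proof}
Let $x,y$ be a system of parameters of $R$, so that $H^2_\m(L)=L_{xy}/(L_x+L_y)$ for a module $L$ of depth two.
Choose a $k$-linear form on $H^2_\m(R)$ which is nonzero on the socle.
For an endomorphism $a$ of a projective $R_{xy}$-module, let $\tau(a)$ be the value of this form on the class of $\tr a$.
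By local duality, the pairing $\langle f,h\rangle=\tau(fh)$ identifies $H^2_\m(\Hom(A,B))$ with the Matlis dual of $\Hom(B,A)$.

The former module classifies extensions of $A$ by $B$ as vector bundles on the punctured spectrum.
Such an extension stays exact on global sections if and only if its pullback along every map $R\to A$ splits, that is, if and only if its class annihilates the maps $B\to A$ factoring through free modules.
So $H$ is a submodule of $H^2_\m(\Hom(A,B))$, and the pairing makes it dual to $\sHom(B,A)$.

Let $W_f\subseteq\sHom(B,A)$ be the annihilator of the image of $\rho_f$.

\begin{claim}
There are bilinear forms $\omega_f$ on $\sHom(B,A)$, homogeneous of degree two in $f$, such that the restriction of $\omega_f$ to $W_f$ is skew-symmetric and has corank equal to $\rank\kappa_f$.
\end{claim}

To see this, represent $f$ by an element of $\Hom(A,B)_{xy}$, denoted by the same letter.
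The bundle $C_f$ is glued from $(B\oplus A)_x$ and $(B\oplus A)_y$ by the matrix $\left(\begin{smallmatrix}1&f\\0&1\end{smallmatrix}\right)$.
Hence an endomorphism $e$ of $C_f$ is a pair of matrices $\left(\begin{smallmatrix}\beta_x&u_x\\h&\alpha_x\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}\beta_y&u_y\\h&\alpha_y\end{smallmatrix}\right)$ over $R_x$ and $R_y$, where $h=pei\in\Hom(B,A)$ and
\begin{equation}\label{glue}
\beta_x-\beta_y=fh,\qquad\alpha_x-\alpha_y=-hf,\qquad u_x-u_y=f\alpha_y-\beta_xf .
\end{equation}
Let $\widetilde W\subseteq\Hom(B,A)$ be the preimage of $W_f$.
By duality, $h\in\widetilde W$ if and only if the first two equations can be solved.
The solutions are unique up to elements of $\End(B)$ and $\End(A)$, so the class $\pi(h)$ of $f\alpha_y-\beta_xf$ in $H^2_\m(\Hom(A,B))$ is well defined modulo the image of $\rho_f$.
It lies in this image exactly when $h=pei$ for some $e$.
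Consequently $\omega_f(h,h')=\langle\pi(h),h'\rangle$ is a bilinear form on $\widetilde W$ with left radical $p\End(C_f)i$.

Let primes refer to a solution for $h'$.
As $\tau$ kills endomorphisms defined over $R_x$ or over $R_y$, the equations \eqref{glue} yield
\begin{equation}\label{omega}
\omega_f(h,h')=\tau(\alpha_yh'f)-\tau(\beta_xfh')=\tau(\beta_x\beta'_y)-\tau(\alpha_y\alpha'_x).
\end{equation}
Expanding in the same way, we get
$$
\omega_f(h,h')+\omega_f(h',h)=-\tau(fh\cdot fh')+\tau(hf\cdot h'f)=0 .
$$
A map $B\to A$ factoring through a free module has the form $pei$, because $\Ext^1(A,R)=0$.
So $\omega_f$ descends to a skew-symmetric form on $W_f$.
Its radical is the image of the map $\sEnd(C_f)\to\sHom(B,A)$, $e\mapsto pei$, which is the transpose of $\kappa_f$.

Finally, choose the representatives of $f$ and $h$ linearly.
Choose also $k$-linear maps on $\End(B)_{xy}$ and $\End(A)_{xy}$ which write each coboundary as a difference of elements over $R_x$ and $R_y$.
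The right side of \eqref{omega} then defines $\omega_f$ on all of $\sHom(B,A)$, quadratically in $f$.
The claim is proved.

The spaces $W_f$ form a subbundle $W$ of a trivial bundle on $\PP(H^\circ)$; let $w$ be its rank.
If $w=0$, then $\rho_f$ is surjective and we are done.
Assume $w>0$.
Lemma \ref{ks} gives $f_0\in H^\circ$ with $\kappa_{f_0}=0$.
Thus $\omega_{f_0}$ is nondegenerate on $W_{f_0}$, and $w$ is even.
A general line through $f_0$ in $\PP(H)$ lies in $\PP(H^\circ)$.
On this line $\det\omega$ is a section of $(\det W)^{-2}\otimes\OO(2w)$, which has positive degree since $\deg W\le0$.
So $\det\omega$ has a zero.

It follows that the locus in $H^\circ$ where $\omega_f|_{W_f}$ degenerates has a component of codimension one.
By Lemma \ref{ks} this component contains a point $f$ with $\rank\kappa_f\le1$.
But the claim shows that $\rank\kappa_f$ is positive and even there, a contradiction.
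\end{proof}

\begin{prop}\label{linear}
Let $M$ be countable, and put $e_n=[M,M[n]]$ for $n\in\mathbb Z$.
Then $e_n=O(|n|)$.
\end{prop}

\begin{proof}
Lemma \ref{tits} for $A=M$ and $B=M[n-1]$, together with the duality $e_n=e_{d-1-n}$, gives
$$
e_n\le2e_0+e_{1-n}=2e_0+e_{n+d-2}.
$$
If $d<2$, this bounds $e_n$ linearly for $n\to\infty$; if $d>2$, it does so for $n\to-\infty$.
In either case duality takes care of the other direction.

Let $d=2$, and assume that $M$ is nonfree.
Fix $n$, and put $N=M[n-1]$, $H_1=\Ext^1(M,N)$ and $\g_1=\sEnd(M)\oplus\sEnd(N)$.
The space $\g_1$ has dimension $s=2e_0$, and its element $(\alpha,\beta)$ acts on $H_1$ by $f\mapsto\beta f-f\alpha$.
Let $I(r)\subseteq\g_1$ be the span of the elements acting with rank at most $r$.
Define
$$
r_0=0,\qquad a_j=sr_j+2,\qquad r_{j+1}=sa_j^2+1 .
$$
There is $j\le s$ with $I(r_j)=I(r_{j+1})$.
Call this space $I$, put $a=a_j$, and let $K\subseteq H_1$ be the common kernel of $I$.
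Then $\dim H_1/K\le sr_j=a-2$.

We verify the assumption of Lemma \ref{skew} for $A=M$ and $B=N^a$.
Here $H=H_1^a$ and $\dim\g\le sa^2$, and an element $(\alpha,(\beta_{uv}))$ of $\g$ acts on $H$ by the matrix with entries $(\delta_{uv}\alpha,\beta_{uv})\in\g_1$.
Let $\g'\subseteq\g$ be the subspace on which all these entries belong to $I$.
An element outside $\g'$ acts with rank at least $sa^2+2$.
Hence the kernels of all such elements lie in a closed cone of codimension at least two, and off this cone $\ker\rho_f\subseteq\g'$.

On the other hand, $\g'\cap\ker\rho_f$ depends only on the linear map $\bar f:k^a\to H_1/K$ given by $f$.
This map is surjective off a closed cone of codimension at least two.
The group $\mathrm{GL}_a(k)$ normalizes $\g'$ and permutes the surjections transitively.
So $\dim\ker\rho_f$ is constant off the two cones.

Lemma \ref{skew} now yields $ae_n\le sa^2$.
Therefore $e_n\le sa_s$ for all $n$.
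\end{proof}

Our second aim is a lower bound for Betti numbers.
Put $\lambda=\curv k$.
Then $\lambda>1$ if and only if $R$ is not a complete intersection \cite[Section 8.2]{Av}.
We recall the well-known upper bound, writing $\preccurlyeq$ for coefficientwise inequality.

\begin{rem}\label{upper}
For each module $L$ there is a constant $c$ with $P_L\preccurlyeq cP_k$; in particular $\curv L\le\lambda$.
If $L$ has finite length, one can take its length for $c$.
Otherwise, choose $x\in\m$ regular on $L'=L/H^0_\m(L)$, note that $P_{L'}\preccurlyeq(1+t)P_{L'}=P_{L'/xL'}$, and use induction on $\dim L$.
\end{rem}

The modules constructed in \cite[Lemma 3.4]{T1} are, up to a shift, tensor products of a given module with Koszul complexes.
In the next proof we replace the Koszul complex by a family of long perfect complexes with many parameters.

\begin{prop}\label{curv}
Suppose that $R$ is not a complete intersection.
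Then $\curv M=\lambda$ for every nonfree countable module $M$.
\end{prop}

\begin{proof}
Let $F$ be the minimal free resolution of $k$, and put $u_n=\rank F_n$.
Let $T$ be the minimal complete resolution of $M$, and put $b_n=\rank T_n$.
Then $b_n>0$ for all $n$, and for $n\ge2$ we have $b_n=\beta_n(M)$ and $b_{-n}=\beta_{n-1}(M^*)$.

Fix $m>0$ and $w\in F_m\otimes k$.
Since $F\otimes F\to F\otimes k$ is a surjective quasi-isomorphism, $w$ lifts to a cycle of $F\otimes F$.
This cycle is a chain map $\psi:G\to F$, where $G_j=F_{m-j}^*$, and $\psi$ sends $1\in G_m=R$ to a lift of $w$.
Put $l=\lfloor m/2\rfloor$, and splice the two complexes along $\partial\psi$:
$$
E(w)=(0\to G_m\to\cdots\to G_{l+1}\xrightarrow{\partial\psi}F_l\to\cdots\to F_0\to0).
$$
This is a minimal complex whose $j$th term has rank $u_{\min(j,m-j)}$.
The map $\psi$ and the identity define a chain map $E(w)\to F$.
The complex $P(w)=T\otimes E(w)$ is minimal and is a finite extension of shifts of $T$.
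It is therefore the minimal complete resolution of an object of $\thick M$.
So, as $w$ varies, the complexes $P(w)$ fall into countably many isomorphism classes.
The rank $r_n$ of $P(w)_n$ does not depend on $w$.

\begin{claim}
One has $u_m\le r_i+r_{i+m}$ for every integer $i$.
\end{claim}

For a complex $P$ of free modules, the functor $H_*(P\otimes-)$ is defined on the bounded derived category of $R$.
Thus $\xi\in\Ext^m_R(k,k)$ induces maps $\xi:H_{i+m}(P\otimes k)\to H_i(P\otimes k)$, natural in $P$.
For $P=F$ and $i=0$ we obtain a perfect pairing $(\xi,w)\mapsto\xi(w)$ between $\Ext^m_R(k,k)$ and $F_m\otimes k$.
For a minimal complex $P$, let $\Sigma(P)\subseteq F_m\otimes k$ correspond under this pairing to the set of linear forms
$$
\xi\mapsto\chi(\xi(v)),\qquad v\in P_{i+m}\otimes k,\quad\chi\in\Hom_R(P_i,k).
$$
This set depends only on the isomorphism class of $P$, and its closure has dimension at most $\rank P_i+\rank P_{i+m}$.

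We assert that $w\in\Sigma(P(w))$.
Choose $v_0\in T_i$ and $\chi_0:T_i\to k$ with $\chi_0(v_0)=1$.
Take $v=v_0\otimes1\in T_i\otimes G_m$, and let $\chi$ be $\chi_0$ on $T_i\otimes F_0$ and zero on the other summands.
The element $v$ comes from the subcomplex $T_{\le i}\otimes E(w)$, and $\chi$ factors through the quotient $T_{\ge i}\otimes E(w)$.
The composite $T_{\le i}\to T_{\ge i}$ factors through the module $T_i$ placed in degree $i$.
By naturality, $\chi(\xi(v))$ can be computed in $T_i\otimes E(w)$, and then in $T_i\otimes F$.
There it equals $\xi(w)$, up to a sign independent of $\xi$.
This proves the assertion.
So $F_m\otimes k$ is covered by countably many sets whose closures have dimension at most $r_i+r_{i+m}$.
As $k$ is uncountable, the claim follows.

Now assume $\curv M<\lambda$, and choose $\mu,\nu$ with $\max(1,\curv M)<\mu<\lambda<\nu$.
By Remark \ref{upper}, for $n\ge0$ we have $b_n=O(\mu^n)$, $b_{-n}=O(\nu^n)$ and $u_n=O(\nu^n)$.
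Insert these bounds into $r_n=\sum_{j=0}^mb_{n-j}u_{\min(j,m-j)}$.
We find a constant $c$ such that, for all $m$ and all $0\le i\le m$,
$$
r_i\le cm(\nu^i+\nu^{m-i}),\qquad r_{i+m}\le cm\,\mu^i(\mu\nu)^{m/2}.
$$
Take $i=\lfloor\epsilon m\rfloor$ with $0<\epsilon<1$.
Letting $m\to\infty$ and then $\nu\to\lambda$, we deduce from the claim that
$$
\lambda\le\max\{\lambda^\epsilon,\ \lambda^{1-\epsilon},\ \mu^\epsilon(\mu\lambda)^{1/2}\}.
$$
This is false for small $\epsilon$.
\end{proof}

We can now put the two estimates together.

\begin{proof}[Proof of the Theorem]
Proposition \ref{ci} proves (1), and it proves (2) and (3) for complete intersections.
Suppose that $R$ is not a complete intersection, and let $\X\ne\add R$ be a resolving subcategory of countable type.
By Lemma \ref{fpd} it contains a module of infinite projective dimension, hence a nonfree maximal Cohen-Macaulay module.
By \cite[Theorem A]{T2}, the resolving closure of a nonfree module contains a nonfree module locally free on the punctured spectrum.
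So $\X$ contains a nonfree module $M\in\CM_0(R)$.

For any such $M$, the modules $M$ and $M^*$ are countable by Lemma \ref{thick}.
Properties (i) and (ii) are Propositions \ref{curv} and \ref{linear}.
For $n\ge1$ we have $\Tor_n(M^*,M)\cong\sHom(M,M[-n-1])$, a module of length $e_{-n-1}$.
The product $P_MP_{M^*}$ is the Poincar\'e series of the complex $M^*\otimes^{\mathbf L}_RM$, so Remark \ref{upper} gives a constant $c$ with
$$
P_MP_{M^*}\preccurlyeq\sum_{n\ge0}t^nP_{\Tor_n(M^*,M)}\preccurlyeq\Bigl(c+\sum_{n\ge1}e_{-n-1}t^n\Bigr)P_k .
$$
By Proposition \ref{linear} the series in parentheses converges at $t=1/\lambda<1$.
This proves (iii), and hence (3).

To finish (2), let $S\to R$ be a surjective Golod homomorphism from a complete intersection.
The Golod property means that
$$
P_k(t)=\frac{P^S_k(t)}{1-t(P^S_R(t)-1)},
$$
where $P^S$ denotes Poincar\'e series over $S$.
Since $S$ is a complete intersection, $P^S_k$ and $P^S_R$ converge for $|t|<1$.
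Since $R\ne S$, the denominator has negative derivative for $0<t<1$.
So $P_k$ has at most a simple pole at $1/\lambda$.

By a theorem of Levin (see \cite{AKM}), every module over a Golod image of a complete intersection has a rational Poincar\'e series.
By (i), the series $P_M$ and $P_{M^*}$ have radius of convergence $1/\lambda$.
As their coefficients are nonnegative, both have a pole at $1/\lambda$.
This contradicts (iii).
Therefore $\add R$ is the only resolving subcategory of countable type.
\end{proof}

\begin{rem}
The situation in (3) cannot occur when $\X$ contains a syzygy of $k$.
Indeed, for a high syzygy $M$ of $k$ we have $\Ext^n(M,M)\cong\Ext^n(k,k)$ for $n\gg0$, so (i) and (ii) are incompatible.
\end{rem}

\section{Examples}

We close with some rings to which the theorem applies.
All of them are isolated singularities, so Theorem \ref{hlt} gives no information about them.

\begin{ex}
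Let $e\ge2$, let $c_1,\dots,c_e\in k$ be distinct, and put
$$
R=k[[x_1,\dots,x_e]]/(x_1^2+\cdots+x_e^2,\ c_1x_1^2+\cdots+c_ex_e^2).
$$
Then $\Delta=\prod_i(s+c_it)$, and every point is admissible.
The resolving subcategories of countable type thus correspond bijectively to the countable sets of closed points of $\PP^1_k$.
The ring $S_p$ is of type $D_\infty$ at the $e$ roots of $\Delta$ and of type $A_\infty$ elsewhere.
For $e=2$ we have $R\cong k[x,y]/(x^2,y^2)$, and the categories $\X_{\{p\}}$ come from the tubes of the Kronecker quiver.
\end{ex}

\begin{ex}
Let $R=k[x,y]/(x^2,y^3)$.
Here $\Delta=0$, so no point is admissible.
Every nonfree $R$-module, for instance the periodic module $R/(x)$, has uncountably many nonisomorphic indecomposable modules in its resolving closure.

For $R=k[x,y]/(xy,\ x^2+y^3)$ we have $\Delta=s^2$ up to a constant.
Thus all points except $(0:1)$ are admissible.
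A module $M$ generates a resolving subcategory of countable type if and only if its support variety is a finite set not containing $(0:1)$.
As the support variety is closed, this just means that $M$ has finite projective dimension over $k[[x,y]]/(x^2+y^3)$.
\end{ex}

\begin{ex}
Let $A$ be an artinian Gorenstein local $k$-algebra with residue field $k$, socle degree two and embedding dimension at least three, and let $R=A[x]/(x^2)$.
The ring $A$ is a Golod image of a complete intersection \cite{RS}, and so is $R$ by flat base change.
Hence $\add R$ is the only resolving subcategory of $\fgmod R$ of countable type.
This applies to the periodic module $R/(x)$.
It also applies to $k[x]/(x^2)$, which has maximal curvature.
The resolving closure of the latter module contains no syzygy of $k$, since all of its objects are free over $k[x]/(x^2)$.
\end{ex}

\end{document}
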